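# The Critical Point of Low $x$ Wilson Line Dynamics at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $2+1$ dimensional Hamiltonian of Wilson lines near the light cone in the limit of small effective coupling $g$. The Haar measure generates an affine Toda potential, and the SU($N$) correlation masses are $M\sin(\pi k/N)$, with a scale $M$ that we calculate including its prefactor. When a center symmetric potential of curvature $-\kappa$ is included, we prove that SU(2) has a true critical point at $\kappa_c=M^2(1+o(1))$. The correlation mass obeys $m^2=\kappa_c-\kappa+o(M^2)$, and the Wilson line correlation function scales as $e^{-mx_\perp}/x_\perp$. For SU(3) with a quark zero mode we prove a line of first order transitions and obtain its limiting end point in closed form.

## 1 Introduction

The rise of structure functions at low $x$ is described perturbatively by the BFKL equation [1], which can be written as an evolution of Wilson lines [2]. Since this evolution reaches large transverse distances, a nonperturbative treatment of Wilson line correlations is desirable. Quantization near the light cone [3] provides one. On a longitudinal interval $L$, with a parameter $\eta$ measuring the distance from the light cone and a transverse lattice constant $a$, the zero modes of $A_-$ form a $2+1$ dimensional system with the coupling
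$$g^2\equiv g_{\rm eff}^2=g_{\rm QCD}^2\,L\eta/4a .$$

Ilgenfritz, Ivanov and Pirner [4] simulated this system for SU(2) on lattices up to $16^3$ and inferred a second order transition at $g^{*2}=0.17\pm0.03$. Pirner [5] identified $x\to0$ with the approach to this point. Using Ising exponents he obtained a correlation mass $m\propto x^{\nu/2}$, and he modeled the photon wave function by a power law joined to an exponential. Pirner and Yuan [6] conjectured a critical end point for SU(3), driven by a quark zero mode. These statements rest on a finite size fit and on universality.

In this paper we derive the critical behavior from the Hamiltonian. We include the curvature $-\kappa$ of the potential that the nonzero modes induce at the center symmetric point, where the one loop potential [7] has a maximum. For all sufficiently small $g$ we prove that the SU(2) critical point exists, and we determine its position and the scaling function near it. It lies at a small positive $\kappa$. At $\kappa=0$ the weak coupling phase is massive, contrary to the extrapolation in ref. [4].

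Several ingredients have precedents. The Haar measure is known to act as a hard wall [8]. Averaging a wall over Gaussian fluctuations is familiar from wetting [9]. For a scalar lattice field between two walls, the exponential order of the induced mass was established in refs. [10, 11]. Li and Shi [12] recently derived an exponential potential for large deviations above one wall. A competition between exponential and perturbative holonomy potentials occurs in semiclassical deconfinement [13], and a sine law occurs for string tensions in ref. [14]. Our use of infrared bounds follows Biskup and Chayes [15], and our use of the Lebowitz inequality follows Glimm and Jaffe [16]. The new step is an estimate of the wall force that is accurate enough to resolve fluctuations on the scale of the exponentially large correlation length.

## 2 Wilson Line Hamiltonian Near the Light Cone

On a periodic $\Lambda\times\Lambda$ lattice with $\Lambda$ even, the reduced Hamiltonian [4, 6] is
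$$h_{\rm red}=-g^2\sum_b\frac1{\mathcal J}\nabla_b\cdot\mathcal J\,\nabla_b+\frac1{g^2}\sum_{\langle bb'\rangle}|\varphi_b-\varphi_{b'}|^2 .\tag{1}$$
The Wilson line has eigenvalues $e^{i\sqrt2\varphi^j}$ with $\sum_j\varphi^j=0$, ordered in the Weyl alcove, and $\mathcal J=\prod_{i<j}\sin^2((\varphi^i-\varphi^j)/\sqrt2)$. The Weyl denominator $\mathcal J^{1/2}$ is an eigenfunction of the flat Laplacian. Absorbing it into the wave function therefore gives a flat kinetic energy with Dirichlet conditions, plus a constant.

We put $\sqrt2\varphi^j=\pi(N+1-2j)/N+\sqrt2\,g\,u^j$. The alcove becomes the simplex
$$\mathcal A=\{u:\ \alpha_i\cdot u\le\ell,\ i=1,\dots,N\},\qquad \ell=\frac{\pi}{Ng},\qquad \alpha_i=\frac{e_{i+1}-e_i}{\sqrt2},$$
with cyclic indices. The center permutes the $\alpha_i$ and leaves no nonzero vector fixed. We study
$$H(\kappa,h)=\sum_b\Big(-\tfrac12\nabla_b^2-\tfrac\kappa2|u_b|^2-h\cdot u_b\Big)+\tfrac12\sum_{\langle bb'\rangle}|u_b-u_{b'}|^2,\qquad u_b\in\mathcal A .\tag{2}$$
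Up to a constant, $h_{\rm red}=2H(0,0)$. The field $h$ represents the quark zero mode of refs. [5, 6]. For $N=2,3$ the $\kappa$ term is the only center symmetric potential of second order in $u$.

Euclidean points are written $y=(b,t)$. Without walls the propagator is
$$G_0(y)=\int\frac{d^2k}{(2\pi)^2}\frac{e^{ik\cdot b-\omega|t|}}{2\omega},\qquad \omega^2=4-2\cos k_1-2\cos k_2,\qquad \sigma^2=G_0(0)\approx0.321 .$$
The scales of the problem are
$$\lambda=\frac{\ell\,e^{-\ell^2/2\sigma^2}}{2\sqrt{2\pi}\,\sigma^3},\qquad \beta=\frac{\ell}{\sigma^2},\qquad M^2=2\lambda\beta^2=\frac{\ell^3\,e^{-\ell^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma^7}.\tag{3}$$
Throughout, $N$ is fixed and $o(1)$ refers to $g\to0$. We write $\tilde O(\lambda^c)$ for a quantity bounded by $\lambda^{c-\delta}$ for every $\delta>0$ once $g$ is small. Powers of $\ell$ and factors $e^{C\ell}$ are absorbed in this notation.

The heat kernel representation shows that $G_0$ is positive, decreases in $|b_1|,|b_2|,|t|$, and is at most $C/|y|$. We also need
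$$G_0(b,t)\le\sigma^2/2\qquad(b\ne0).\tag{4}$$
To see this, let a bar denote the average over $k$. At a nearest neighbor, $\sigma^2-G_0=\overline\omega/8$. Since $\overline{\omega^2}=4$ and $\overline{\omega^4}=20$, Hölder's inequality gives $\overline\omega/8\ge1/(2\sqrt5)$. From $\omega\ge2|k|/\pi$ we get $\sigma^2\le\frac12\ln(1+\sqrt2)<1/\sqrt5$, which proves (4). We fix $t_0$ with $G_0(0,t_0)\le\sigma^2/2$ and set $I=[-1-t_0,1+t_0]$.

Let time have period $T$, and let $D=-\partial_t^2-\Delta+\epsilon$ with $0<\epsilon\le4M^2$. We denote by $\mu$ the Gaussian measure with covariance $D^{-1}$ and mean $D^{-1}J$, conditioned on $u(y)\in\mathcal A$ for all $y$. For $J=h$ and $T\to\infty$ it describes the ground state of $H(-\epsilon,h)$. We always take $\Lambda$ and $T$ so large, given $g$ and $\epsilon$, that they far exceed $1/M$ and the finite volume correction to $D^{-1}$ is below $\lambda$. All estimates are uniform in such $\Lambda,T$.

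Two inequalities hold for any Gaussian measure of covariance $D^{-1}$ conditioned on a convex set. They pass to path space by discretizing time.

- **Hargé [17].** For convex $F$, $\langle F(u-\langle u\rangle)\rangle$ is at most its value in the unconditioned Gaussian measure.
- **Brascamp and Lieb [18].** ${\rm Var}\,F\le\langle(\nabla F,D^{-1}\nabla F)\rangle$.

## 3 The Force Exerted by the Walls

We first consider one wall and a free field. Let $u^0(t)$ be one component of the field with covariance $G_0$, at $b=0$. For $f$ in the Sobolev space $H^1(I)$, with norm $\|f\|$, define
$$q(f)={\rm Prob}\big(\sup_I(u^0+f)>\ell\big).$$
Fix a smooth even function $\theta\ge0$ with support in $(-1,1)$ and $\int\theta=1$.

**Lemma 1.** *The derivatives of $q$ satisfy*
$$\|d^kq(f)\|\le C_k\lambda\beta^ke^{C\beta\|f\|},\tag{5}$$
$$dq(0)[\theta]=\lambda\beta(1+o(1)),\qquad d^2q(0)[\theta,1]=\lambda\beta^2(1+o(1)).\tag{6}$$

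*Proof.* The covariance of $u^0$ is $\sigma^2-|t|/2+O(t^2)$. For such a stationary process, Pickands' theorem [19] states that the probability of exceeding $\ell$ in a fixed interval is $\lambda(1+o(1))$ times its length.

Extend $f$ to a function supported at $b=0$ near $I$, with Cameron–Martin norm $n_f\le C\|f\|$. Then $q(f)=\langle1_Ee^{Z-n_f^2/2}\rangle$, where $E=\{\sup_Iu^0>\ell\}$ and $Z$ is Gaussian with variance $n_f^2$. This formula continues $q$ to complex $f$. Put $q(0)=e^{-s^2/2}$, so that $s\le C\beta$. Hölder's inequality with exponent $1+s/n_f$ gives
$$|q(f+if')|\le q(0)\,e^{C\beta\|f\|+C\|f'\|^2}.$$
Cauchy's estimate on circles of radius $1/\beta$ yields (5).

Lowering $\ell$ by $c/\beta$ multiplies $\lambda$ by $e^c(1+o(1))$. Crossings in two adjacent intervals have joint probability $o(\lambda)$, as follows by applying Pickands' theorem to both intervals and to their union. The same then holds for any two disjoint subintervals of $I$. Bounding a continuous $\psi$ above and below by step functions, we obtain $q(\psi/\beta)/\lambda\to\int_Ie^{\psi}dt$. For $\psi=z_1\theta+z_2$ these functions are entire and locally uniformly bounded. By Vitali's theorem their derivatives converge too, which gives (6). ∎

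For the interacting field we use blocks $B_\rho=\{|b_1|,|b_2|,|t|<\rho\}$ of two sizes,
$$r=\lambda^{-1/5},\qquad R=\lambda^{-3/10}.$$
Let $\mu_\rho$ be the measure $\mu$ with the walls removed in $B_\rho$. Under $\mu_\rho$ we have $u=\xi_\rho+\zeta_\rho$. Here $\xi_\rho$ solves $D\xi_\rho=J$ in $B_\rho$ with boundary values $u$, and $\zeta_\rho$ is an independent Gaussian field with Dirichlet conditions.

For the free field, the maximum principle gives ${\rm Var}\,\xi_\rho(y)\le C/\rho$ near the center of the block. The equation $D\xi_\rho=J$ bounds the second time derivative by neighboring values. Hence, restricting to $b=0$ and $t\in I$, Hargé's inequality gives in all our measures
$$\langle\|\xi_\rho-\langle\xi_\rho\rangle\|^k\rangle\le C_k\rho^{-k/2},\qquad \langle e^{C\beta\|\xi_\rho-\langle\xi_\rho\rangle\|}\rangle\le2 .\tag{7}$$

We shall often use the following consequence of Hölder's inequality. Suppose all moments of a variable have the scale $A$. Then an event of probability $\tilde O(\lambda^c)$, with $c>0$, contributes $A\,\tilde O(\lambda^c)$ to its mean. Conditioning on the complement changes the mean by at most the same order.

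**Lemma 2.** *Let $v=\langle u\rangle_\mu$, and suppose $|J|\le1$ and $|v|\le C_0$ everywhere. Let $s_y$ solve $Ds=J$ in $y+B_r$ with boundary values $v$, restricted to the time interval $y+I$. Then*
$$\theta*(Dv-J)(y)+\sum_i\alpha_i\,dq(\alpha_i\cdot s_y)[\theta]=\tilde O(\lambda^{13/10}),\tag{8}$$
*where $*$ is convolution in time. Moreover $\langle|u(y)-v(y)|^2\rangle\ge(N-1)\sigma^2-\tilde O(\lambda^{1/5})$.*

Thus the mean force equals the force on a free field with the same mean. It will be essential that $13/10>5/4$.

*Proof.* We take $y=0$.

*Step 1: crossings are rare.* A cell is a site together with a time interval of length at most 2. Suppose the mean field is bounded. Apply Hargé's inequality to $\exp(z\sup\alpha_i\cdot u)$, with the supremum over a cell, and use Gaussian concentration of the supremum. This shows that a wall is crossed in a given cell with probability $\tilde O(\lambda)$. The same argument for $\alpha_i\cdot u(y)+\alpha_j\cdot u(y')$ gives, for two cells,
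$${\rm Prob}(\text{both cross})=\tilde O(\lambda^{2/(1+\varrho)}),\tag{9}$$
where $\varrho\ge0$ is an upper bound for $\alpha_i\cdot\alpha_j\,G_0(y-y')/\sigma^2$. For $i\ne j$ we can take $\varrho=0$.

To bound the mean under $\mu_\rho$, replace $\mathcal A$ inside $B_\rho$ by $z\mathcal A$ and increase $z$ from 1 to $\infty$. The mean varies continuously. As long as it is at most $C_0+2$ in $B_\rho$, the original walls are crossed there with probability $\rho^3\tilde O(\lambda)=\tilde O(\lambda^{1/10})$. Conditioning on no crossing returns $\mu$, so the mean differs from $v$ by $\tilde O(\lambda^{1/10})$. It therefore never reaches $C_0+2$.

Consequently the crossing probability is $\tilde O(\lambda^{2/5})$ in $B_r$ under $\mu_r$, and $\tilde O(\lambda^{1/10})$ in $B_R$ under $\mu_R$. The variance bound follows, because each component of $\zeta_r(0)$ has variance at least $\sigma^2-C/r-C\sqrt\epsilon$.

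*Step 2: the covariance of $\xi_r$.* Under $\mu_R$ we have $\xi_r=\xi_R+\xi'$, where $\xi'$ is an independent Gaussian field. Call its covariance $\Gamma$. By (7), the covariance of $\xi_r$ differs from $\Gamma$ by $O(1/R)$ in the trace norm on $H^1(I)$. Passing to $\mu_r$ changes it by $r^{-1}\tilde O(\lambda^{1/10})$. Thus under $\mu_r$ it equals $\Gamma+\tilde O(\lambda^{3/10})$.

The massless field can also be written, componentwise, as $u^0=\zeta_r+\xi^0$ with $\xi^0$ Gaussian and independent of $\zeta_r$. The covariance of $\xi^0$ differs from $\Gamma$ by $O(1/R+\sqrt\epsilon)$ in trace norm. The term $\sqrt\epsilon$ comes from integrating $\epsilon/(p^2(p^2+\epsilon))$ over momenta. So the covariances of $\xi_r$ and $\xi^0$ agree up to $\tilde O(\lambda^{3/10})$.

*Step 3: isolating one site.* Let $f(b,t)=\delta_{b0}\theta(t)e$ with a unit vector $e$, and put $X=(Df,u)-(f,J)$. Then $\langle X\rangle_\mu=e\cdot\theta*(Dv-J)(0)$. Under $\mu_r$ we have $X=(Df,\zeta_r)$, and for any event $E$
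$$\langle X1_E\,|\,\xi_r\rangle=\frac d{dz}{\rm Prob}(u+zf\in E\,|\,\xi_r)\Big|_{z=0}.$$
This vanishes if $E$ does not involve the support of $f$.

Let $A_0$, $A_1$, $A_2$ be the events of no crossing on $[-1,1]$ at $b=0$, on the rest of $I$ at $b=0$, and in the rest of $B_r$. Since $\langle X1_{A_1A_2}\rangle=\langle X1_{A_1^c}\rangle=0$,
$$\langle X1_{A_0A_1A_2}\rangle=-\langle X1_{(A_0A_1)^c}\rangle+\langle X1_{A_0^cA_1A_2^c}\rangle .$$
The last term requires two separated crossings. By (4) and the choice of $t_0$, all the pairs of cells involved have $\varrho\le1/2$. All but a bounded number of them have $\varrho\le1/30$. By (9) this term is $\tilde O(\lambda^{4/3}+r^3\lambda^{60/31})=\tilde O(\lambda^{4/3})$.

In the first term, crossings of two different walls contribute $\tilde O(\lambda^2)$. Dividing by $\mu_r(A_0A_1A_2)=1-\tilde O(\lambda^{2/5})$, we find
$$\langle X\rangle_\mu=-\sum_i(e\cdot\alpha_i)\,\big\langle dq_r(\alpha_i\cdot\xi_r)[\theta]\big\rangle_{\mu_r}+\tilde O(\lambda^{4/3}).$$
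Here $q_r$ is defined like $q$, with a component of $\zeta_r$ in place of $u^0$. The proof of (5) applies to $q_r$, with $\tilde O(\lambda)$ in place of $\lambda$.

*Step 4: comparison with the free field.* Let $s=\langle\xi_r\rangle_{\mu_r}$, which has bounded norm by Step 1. Expand the last average around $s$ to second order. Do the same for
$$dq(\alpha_i\cdot s)[\theta]=\langle dq_r(\alpha_i\cdot s+\xi^0)[\theta]\rangle .$$
The zeroth order terms agree and the first order terms vanish. The second order terms differ by $\tilde O(\lambda^{13/10})$, by Step 2. The remainders are $r^{-3/2}\tilde O(\lambda)=\tilde O(\lambda^{13/10})$, by (5) and (7). Finally $s_0=\langle\xi_r\rangle_\mu$ differs from $s$ by $\tilde O(\lambda^{2/5})$, which proves (8). ∎

## 4 Correlation Masses and Critical Behavior

We begin with the continuum limit. Let $\mathcal M^2=\frac12\sum_i\alpha_i\alpha_i^T$. This is one quarter of the Laplacian on a ring of $N$ points. On vectors with zero component sum, its eigenvalues are $\sin^2(\pi k/N)$, $k=1,\dots,N-1$.

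**Theorem 1.** *Let $\kappa=-\epsilon$ and $h=0$, with $\epsilon/M^2\to\tilde\epsilon\in[0,4]$. As $g\to0$, the field $M^{-1/2}u(Y/M)$, smeared with smooth test functions of compact support, converges with all moments to the Gaussian field on $\mathbb R^3$ with covariance $(-\nabla^2+\mathcal M^2+\tilde\epsilon)^{-1}$. For $\tilde\epsilon=0$, the Wilson lines $P_k=N^{-1}{\rm tr}\,P^k$ satisfy, after the same smearing,*
$$\langle P_k(y)\overline{P_k}(0)\rangle\simeq\frac{2k^2g^2}{N}\,\frac{e^{-m_k|y|}}{4\pi|y|},\qquad m_k=M\sin\frac{\pi k}N .\tag{10}$$

*Proof.* Take $J=zJ_1$, where $J_1(y)=M^{5/2}j(My)$, $j$ is a test function and $z$ is bounded. Then $(J_1,D^{-1}J_1)\le C$.

At $z=0$ all means vanish by center symmetry, also under $\mu_R$. The $z$-derivative of a mean is a covariance with $(J_1,u)$. The Brascamp–Lieb inequality therefore gives $|v|\le C$ and $\|\langle\xi_R\rangle_{\mu_R}\|\le CR^{-1/2}+CR^2\|J\|_\infty$. Under $\mu_R$ the means of $\xi_r$ and $\xi_R$ coincide. Passing to $\mu$ changes the mean of $\xi_r$ by $r^{-1/2}\tilde O(\lambda^{1/10})$. Hence $\|s_y\|=\tilde O(\lambda^{3/20})$.

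We can now linearize (8) without increasing its error. The constant term drops out because $\sum_i\alpha_i=0$. The contribution of $J$ to $s_y$ is $O(r^2M^{5/2})$ and is negligible. This leaves
$$\theta*(Dv-J)+2\mathcal M^2\,W*v=\tilde O(\lambda^{13/10}).\tag{11}$$
Here $W*v$ is $d^2q(0)[\theta,\cdot\,]$ evaluated on the solution of $Ds=0$ with boundary values $v$. That solution has norm at most $C\sup|v|$. So by (5), $W$ is a signed measure of range $O(r)$ and total variation $O(M^2)$. Constant boundary values 1 give $s=1+O(\epsilon r^2)$. By (6), the total weight of $W$ is therefore $W_0=\frac12M^2(1+o(1))$.

Pair (11) with $f=(D+2W_0\mathcal M^2)^{-1}J_1$, which obeys
$$\|f\|_1\le CM^{-5/2},\qquad\|\nabla f\|_1\le CM^{-3/2},\qquad\|\partial_tDf\|_1\le CM^{1/2}.$$
The right side of (11) contributes $\tilde O(\lambda^{13/10-5/4})$. Removing the convolution with $\theta$ costs $O(M^{1/2})$. Replacing $W$ by $W_0$ times a delta function costs $O(rM^{1/2})=\tilde O(\lambda^{1/20})$. All three errors tend to zero, so
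$$(J_1,v)=z\,(J_1,f)+o(1)\ \longrightarrow\ z\,\big(j,(-\nabla^2+\mathcal M^2+\tilde\epsilon)^{-1}j\big).$$
The left side is the $z$-derivative of $\ln\langle e^{z(J_1,u)}\rangle_{J=0}$. Integration in $z$ proves the first claim.

The part of $P_k$ linear in $u$ is $ikg\sqrt{2/N}$ times the component of $u$ along the $k$-th unit eigenvector of $\mathcal M^2$. The rest has mean zero by center symmetry, and its gradient is at most $Cg^2|u|$. By Brascamp–Lieb its smeared variance is $O(g^4)$. This gives (10). ∎

For $\kappa>0$ the measure is no longer log-concave, and we turn to the effective potential. Let $\bar u=\Lambda^{-2}\sum_bu_b$, and define
$$\Phi(\psi)=V(\psi)-\frac{\hat\kappa}2|\psi|^2-\hat h\cdot\psi,\qquad V(\psi)=\sum_{i=1}^Ne^{\alpha_i\cdot\psi},\qquad \hat\kappa=\frac{2\kappa}{M^2},\qquad\hat h=\frac h{\lambda\beta}.\tag{12}$$
The function $V$ is the affine Toda potential.

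**Theorem 2.** *In the ground state of $H(\kappa,h)$, uniformly for bounded $\hat\kappa\ge0$ and bounded $\hat h$,*
$$\lim_{g\to0}\ \limsup_{\Lambda\to\infty}\ \big\langle\min\{1,\ \Phi(\beta\bar u)-\min\Phi\}\big\rangle=0 .$$

*Proof.* Take $\epsilon=\lambda^2$. Since $|u|\le C\ell$, this regulator changes energies per site by $o(\lambda)$. Let $e_0(h')$ be the ground state energy per site of $H(-\epsilon,h')$. Its mean field $v=-\nabla e_0$ is constant. Put $\psi=\beta v$.

*Equation of state.* Let $|\hat h'|\le\ell^5$. While $|v|\le1$, Lemma 2 applies with $s_y=v+\tilde O(\lambda^{3/5})$. Using (6) at the levels $\ell-\alpha_i\cdot v$, we obtain
$$\hat h'=\sum_i\alpha_i\,e^{\alpha_i\cdot\psi-(\alpha_i\cdot v)^2/2\sigma^2}(1+o(1))+o(1).$$
Since $\max_i\alpha_i\cdot\psi\ge c|\psi|$, the component along $\psi$ gives $|\psi|\le C\ln(2+|\hat h'|)$. By continuity from $h'=0$, the value $|v|=1$ is never reached. For bounded $\hat h'$ we get $\nabla V(\psi)=\hat h'+o(1)$. Integrating, and writing $V^*$ for the Legendre transform,
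$$\frac{e_0(h')-e_0(0)}\lambda=-V^*(\hat h')-N+o(1)\qquad(\hat h'\text{ bounded}),\tag{13}$$
$$\frac{e_0(h')-e_0(0)}\lambda\ge-C|\hat h'|\ln(2+|\hat h'|)\qquad(|\hat h'|\le\ell^5).\tag{14}$$

*Upper bound.* Let $e$ be the ground state energy per site of $H(\kappa,h)$, and put $e_*=e_0(0)-\frac12\kappa(N-1)\sigma^2-N\lambda$. As a trial state take the ground state of $H(-\epsilon,h')$ with $\hat h'=\nabla V(\psi_*)$, where $\psi_*$ minimizes $\Phi$. Equation (13) and the variance bound of Lemma 2 give
$$e\le e_*+\lambda\min\Phi+o(\lambda).$$

*Lower bound.* The infrared bound [20] holds for any single site weight. Applied to the time discretized path integral, it bounds each nonzero spatial mode of the ground state by $1/2\omega$ per component. As $\Lambda\to\infty$,
$$\langle|u_b|^2\rangle\le\langle|\bar u|^2\rangle+(N-1)\sigma^2+o_\Lambda(1).\tag{15}$$

Split the ground state $\Psi$ into pieces $\vartheta_j(\bar u)\Psi$, where $\sum_j\vartheta_j^2=1$ and the supports have diameter $\Lambda^{-1/2}$. The total cost in kinetic energy is $\frac12\Lambda^{-2}\langle\sum_j|\nabla\vartheta_j|^2\rangle=O(1/\Lambda)$. In each piece we use
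$$\Lambda^{-2}H(-\epsilon,0)\ge e_0(h')+h'\cdot\bar u .$$
Let $\psi$ be the value of $\beta\bar u$ at the center of the piece, and let $A$ be a large constant. If $|\psi|\le A$, choose $\hat h'=\nabla V(\psi)$ and use (13). Otherwise choose $\hat h'=|\psi|\psi$, which is allowed because $|\psi|\le C\ell^2$, and use (14). Together with (15) this gives
$$e\ge e_*+\lambda\langle\Phi_A(\beta\bar u)\rangle-o(\lambda)-o_\Lambda(1).$$
Here $\Phi_A=\Phi$ for $|\psi|\le A$. For $|\psi|>A$, the potential $V$ is replaced by $N+|\psi|^3/2$, so that $\Phi_A\ge1+\min\Phi$ there. Comparing the two bounds proves the theorem. ∎

We now specialize to SU(2) with $h=0$, where $P_1=-\sin gu$ up to the sign convention for $u$. Let $G(y)=\langle u(y)u(0)\rangle$ in the ground state, and let $\chi_\Lambda=\sum_b\int dt\,G$. Let $m_\Lambda$ be the exponential decay rate of $\sum_bG(b,t)$. We define
$$\chi=\limsup_\Lambda\chi_\Lambda,\qquad m=\liminf_\Lambda m_\Lambda,\qquad\kappa_c=\sup\{\kappa:\chi<\infty\}.$$

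**Theorem 3.** *For all sufficiently small $g$, the SU(2) theory has a critical point at*
$$\kappa_c=(1+o(1))\,M^2=(1+o(1))\,\frac{\pi^3}{8\sqrt{2\pi}\,\sigma^7g^3}\exp\Big(-\frac{\pi^2}{8\sigma^2g^2}\Big).\tag{16}$$
*For $0\le\kappa<\kappa_c$,*
$$\kappa_c-\kappa-o(M^2)\ \le\ m^2\ \le\ \frac1\chi\ \le\ \kappa_c-\kappa .\tag{17}$$
*In particular, at fixed $g$ the correlation mass vanishes as $\kappa\uparrow\kappa_c$. For each $\delta>0$ and small $g$, there is long range order for $\kappa\ge(1+\delta)M^2$. If $\kappa/M^2$ tends to a limit in $[0,1)$, then, smeared on the scale $1/M$,*
$$\langle P_1(y)P_1(0)\rangle\simeq g^2\,\frac{e^{-m|y|}}{4\pi|y|}.\tag{18}$$

*Proof.* The wall is the limit of the potentials $(u/\ell)^{2p}$. The Griffiths and Lebowitz inequalities [21] therefore hold. They state that $G$ is positive, increases with $\kappa$, is decreased by the wall, and satisfies
$$\langle u_1u_2u_3u_4\rangle\le G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23}.$$
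Thus $0\le\partial_\kappa G\le G*G$. Integrating this inequality gives, for $\kappa>\kappa_0$,
$$G_\kappa\le\sum_{j\ge0}(\kappa-\kappa_0)^j\,G_{\kappa_0}^{*(j+1)},\qquad\frac1{\chi_\Lambda(\kappa_0)}\le\frac1{\chi_\Lambda(\kappa)}+\kappa-\kappa_0 ,\tag{19}$$
where the first bound holds whenever $(\kappa-\kappa_0)\chi_\Lambda(\kappa_0)<1$.

Let $S=\Lambda\bar u$, and let $E_j$ be the excitation energies. The weights $f_j=2E_j|\langle j|S|0\rangle|^2$ sum to 1 by the canonical commutation relation. We have $\chi_\Lambda=\sum f_j/E_j^2$ and $\langle S^2\rangle=\sum f_j/2E_j$. It follows that
$$m_\Lambda^2\le1/\chi_\Lambda,\qquad\Lambda^2\langle\bar u^2\rangle\le\tfrac12\sqrt{\chi_\Lambda}.\tag{20}$$

For SU(2), $\Phi=2\cosh\psi-\hat\kappa\psi^2/2$. At $\kappa=(1+\delta)M^2$ the origin is not a minimum. Theorem 2 then gives $\liminf_\Lambda\langle\bar u^2\rangle>0$, and this persists for larger $\kappa$ by monotonicity. By (20), $\chi_\Lambda\to\infty$. Hence $\kappa_c\le M^2(1+o(1))$.

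For the opposite bound take $\kappa_0=-4M^2$. By Theorem 1, the rescaled $G_{\kappa_0}$ converges to the propagator of squared mass $5M^2$. It is dominated pointwise by the free propagator of mass $2M$. Therefore, uniformly for $|p|\le M$,
$$\sum_b\int dt\,e^{pt}G_{\kappa_0}=\frac{1+o(1)}{5M^2-p^2}.$$
Inserting this into the series (19), we get
$$\sum_b\int dt\,e^{pt}G_\kappa\le\frac1{M^2-\kappa-p^2-o(M^2)}$$
whenever the denominator is positive. The case $p=0$ proves (16), and general $p$ proves the first inequality in (17). The second inequality is (20). The third follows from the second part of (19), by comparing $\kappa$ with values just above $\kappa_c$.

After rescaling, the series in (19) converges to the propagator of squared mass $M^2-\kappa$. It dominates $G_\kappa$. Moreover, comparison with $(1+\delta)M^2$ in (19) shows that $\chi_\Lambda\ge1/(M^2-\kappa+o(M^2))$ for all large $\Lambda$. The nonnegative difference between the series and $G_\kappa$ thus has vanishing rescaled integral, and $G_\kappa$ has the same limit.

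Finally, $0\le gu-\sin gu\le(gu)^3/6$ for $u\ge0$. Conditioned on $|u|$, the signs of $u$ form an Ising ferromagnet. Hence
$$0\le g^2G-\langle P_1P_1\rangle\le\tfrac13g^4\langle u(y)^3u(0)\rangle\le g^4\langle u^2\rangle G .$$
By (15) and (20), $\langle u^2\rangle$ is bounded for $\kappa<\kappa_c$ and large $\Lambda$. This proves (18), and it shows that $m$ is also the decay rate of the Wilson line correlation function. ∎

## 5 Longitudinal Structure Function Near the Critical Point

This section uses two model assumptions of ref. [5], which we do not derive. The first is that the distance from the critical point is proportional to $\sqrt x$, so that $\kappa_c-\kappa=c\sqrt x$. Equation (17) then gives
$$m\le\sqrt c\;x^{1/4}$$
all the way to $x=0$. The bound is asymptotically an equality in the window where $c\sqrt x$ is a finite fraction of $M^2$. In this window $\nu=1/2$ and the anomalous dimension is zero. The Ising exponents used in ref. [5] can apply only where $\kappa_c-\kappa=o(M^2)$.

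The second assumption is that the photon wave function follows the Wilson line correlation function beyond the perturbative size $1/\bar Q$, where $\bar Q^2=Q^2z(1-z)$. Equation (18) replaces the piecewise parametrization of ref. [5] by a single function. With $m_{\rm ph}=m/a$, the large dipoles contribute at fixed $z$
$$F_L\propto Q^2\int_{1/\bar Q}^\infty\frac{dx_\perp}{x_\perp}\,e^{-2m_{\rm ph}x_\perp}\,\sigma_{\rm dip}(x_\perp).$$
We take the energy independent cross section $\sigma_{\rm dip}=\sigma_0(1-e^{-x_\perp^2/4R_0^2})$ of the form given in ref. [22]. For $1/\bar Q\ll1/m_{\rm ph}\ll R_0$ the integral is $\sigma_0/(16m_{\rm ph}^2R_0^2)$, which grows as $x^{-1/2}$. For $m_{\rm ph}R_0\ll1$ it is $\sigma_0\ln(1/m_{\rm ph}R_0)$ to leading order. Within the window, the power growth therefore turns into a logarithm once the correlation length exceeds $R_0$.

## 6 Does the Critical Point Survive in QCD?

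Three matters separate the SU(2) result from a statement about real scattering:

- the third color,
- the size of the lattices that can be simulated,
- the value of $\kappa$ produced by the nonzero modes.

The first can be analyzed with Theorem 2. For SU(3) we point the quark field towards a center element, $h=-\lambda\beta\tau\alpha_1$ with $\tau>0$. We put $K=\kappa/m_1^2$, where $m_1^2=3M^2/4$. The order parameter is $w=-\beta\,\alpha_1\cdot\bar u/2$. Define
$$K_e=2^{-1/3}\approx0.794,\qquad K_t=\min_{w>0}\frac{e^{-2w}+2e^w-3}{3w^2}\approx0.857 .$$

**Theorem 4.** *For each $K\in(K_e,K_t)$ and all sufficiently small $g$, the SU(3) theory has a first order transition at $\tau=\tau_c(K)+o(1)$, with $\tau_c(K)>0$. The limiting line $\tau_c(K)$ ends at*
$$K_e=2^{-1/3},\qquad\tau_e=2^{2/3}\big(\tfrac34-\ln2\big),\qquad w_e=\tfrac23\ln2 .\tag{21}$$
*For $K\le K_e$, the order parameter converges as $g\to0$ to a continuous function of $\tau>0$.*

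*Proof.* In the variables $z_i=\alpha_i\cdot\psi$, which sum to zero,
$$\Phi=\sum_i\big(e^{z_i}-\tfrac K2z_i^2\big)+\tau z_1 .$$
At a global minimum $z_1$ is the smallest coordinate, since otherwise an exchange lowers $\Phi$. Suppose $z_2<z_3$. Stationarity requires the convex function $e^z-Kz$ to take equal values at these two points, so $z_1\le z_2<\ln K$. But then the second derivative of $\Phi$ along $(1,-1,0)$ is negative, which is impossible. Hence $z=(-2w,w,w)$, and we must minimize
$$\phi(w)=e^{-2w}+2e^w-3Kw^2-2\tau w .$$

The function $\phi''=4e^{-2w}+2e^w-6K$ is strictly convex. Its minimum lies at $w_e$ and equals $6(K_e-K)$. For $K\le K_e$, therefore, $\phi$ has a unique minimizer, which depends continuously on $\tau$.

For $K_e<K<K_t$, $\phi$ is concave on exactly one interval, and this interval lies in $w>0$. At $\tau=0$ the only minimizer is $w=0$. So there is a single $\tau_c>0$ with two minimizers $w_-<w_+$. They merge as $K\downarrow K_e$, and the condition $\phi'(w_e)=0$ gives $\tau_e$.

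It remains to show that the jump persists at finite $g$. The infinite volume energy density $e(\tau)$ is concave. Wherever it is differentiable, the ground state distribution of $w$ concentrates at $-e'(\tau)/2\lambda$ as $\Lambda\to\infty$. Otherwise, cutting the state in $\bar u$ as in the proof of Theorem 2 would give trial states with the same energy density and a different slope in $\tau$.

By Theorem 2, $-e'(\tau)/2\lambda$ is then close to a minimizer of $\phi$. Fix $\delta>0$. For small $g$ and $\tau$ near $\tau_c$, this monotone function omits the interval $[w_-+\delta,w_+-\delta]$. It lies below the interval at $\tau_c-\delta$ and above it at $\tau_c+\delta$. It must therefore jump in between. The same concentration argument gives the statement for $K\le K_e$. ∎

This locates the end point conjectured in ref. [6] in the weak coupling limit. We have not proved that the line ends in a sharp critical point at nonzero $g$.

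The second matter concerns the simulation of ref. [4], which was done at $\kappa=0$. There Theorem 3 gives $m=M(1+o(1))$. At $g^2=0.17$, formula (3) yields a correlation length of about $2\times10^3$ lattice spacings. We have no error bound at this coupling, but the number suggests why lattices of 16 sites appeared massless.

The third matter remains open. We have treated $\kappa$ as a parameter and have not computed it from the $3+1$ dimensional theory. Equation (16) states what such a computation must produce for low $x$ scattering to be critical at small effective coupling.
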